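# On the Julia Set of a Rational Map with Two Critical Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Milnor's theorem that a rational map with two critical points either has a connected Julia set or acts on its Julia set as a one-sided shift.

**Contents:**

0. Introduction
1. Basins and traps
2. Connected Julia set or shift

Appendix A: Inverse branches shrink
Appendix B: Absence of Herman rings
References

## §0. Introduction

Let $f:\widehat{\mathbb C}\to\widehat{\mathbb C}$ be a rational map of degree $n\ge2$ which is *bicritical*, that is, has exactly two critical points. Milnor [M1, Theorem 3.1] proved that its Julia set $J$ is either connected, or else is a Cantor set on which $f$ is conjugate to the one-sided shift on $n$ symbols. In the second case the map is hyperbolic or parabolic. (For degree two see [R], [Yi], [M2]. For the shift with more critical points see [P], [Ma], [K].)

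This note proves the same theorem by pulling back one continuum. If $J$ is disconnected, we start with a suitable continuum containing $J$ and take preimages until it first falls apart. It then splits into $n$ copies of itself, and these give the coding by symbols.

Two further facts are needed: that the coding separates points, and that there are no Herman rings. Both will be deduced from one classical consequence of Montel's theorem, namely that branches of $f^{-k}$ shrink compact sets.

**Remark 0.1.** The proof in [M1] handles these two facts by separate metric arguments. For total disconnectedness, it modifies a Poincaré metric near the parabolic points so that $f$ locally increases distances, and then proves a lemma about such maps on compact metric spaces. (Kameyama [K] also uses a modified Poincaré metric, following [TY].) For Herman rings, it follows Shishikura [Sh], comparing Poincaré lengths in puzzle pieces of successive levels and analyzing "minimal" and "separating" curves. (Fu, Su and Yang [FSY] compare lengths of closed geodesics, and can allow three critical values.) The argument below constructs no metric and estimates no length. Its single pull-back also replaces the two used in [M1] for connectedness and for coding.

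**Remark 0.2.** Several ingredients are old. Lemma 2.3 is a form of [M1, Lemma 3.4], and coding by nested preimages is standard. Lemma A.1 goes back to Fatou (compare the Shrinking Lemma in [LM]). Cutting a backward orbit where it leaves a parabolic cycle is a familiar device in the ergodic theory of parabolic maps (see [ADU]). The use of the regions to the left and right of a cycle of invariant curves comes from [Sh] and [M1]. Everything is proved here except the textbook facts collected in §1.

## §1. Basins and Traps

In this section $f$ can be any rational map of degree at least two. We write $f^k$ for the $k$-th iterate, and measure diameters in the spherical metric. The following results will be assumed.

**(I)** *A non-empty compact subset of $\widehat{\mathbb C}$ is connected if and only if every component of its complement is simply connected.* (See [B, §5.1].)

**(II)** *The set $J$ is infinite. If an open set $D$ meets $J$, then $f^k(D)\supset J$ for all large $k$.* (See [B, §4.2].) Since a finite set cannot separate the sphere, it follows that every Fatou component has infinite boundary.

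**(III)** *Every Fatou component eventually maps onto a periodic one, which is an immediate attracting or parabolic basin, a Siegel disk, or a Herman ring.* (This is Sullivan's theorem [Su] with the classification of periodic components; see [M3, §16]. It is also assumed in [M1]. For an elementary proof of Sullivan's theorem see [Ye].)

**Definition.** A *basin* $B$ is the set of all Fatou points whose orbits converge to a given attracting or parabolic cycle, or land in a given cycle of Siegel disks. Superattracting cycles count as attracting. Let $\Pi\subset J$ be the cycle in the parabolic case, and let $\Pi=\emptyset$ otherwise.

Thus $B$ is a completely invariant union of Fatou components. Its complement $Z=\widehat{\mathbb C}\smallsetminus B$ is compact, is completely invariant, and contains $J$. The local theory of periodic points [M3, §§8–11] gives three properties.

**(a)** *There is an open set $T$, called a trap, whose components are simply connected, with $f(T)\subset T$ and $B=\bigcup_k f^{-k}(T)$.*

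In the attracting case, take small disks about the points of the cycle, each mapping into the next. In the Siegel case, take the Siegel disks themselves. In the parabolic case, for each cycle of Fatou components in $B$, of period $p$ say, take one small attracting petal and its first $p-1$ images.

**(b)** *If $C\subset B$ is compact, then the closure of $\bigcup_{k\ge0}f^k(C)$ lies in $B\cup\Pi$.*

Indeed, the sets $f^k(C)$ either converge uniformly to the cycle, or eventually stay in a compact subset of the Siegel disks.

**(c)** *Let $\Delta_a$ be small disjoint disks about the points $a\in\Pi$, and let $h$ be the branch of $f^{-1}$ on their union which permutes $\Pi$. Then each $z\in\Pi$ has a neighborhood $N$ in $Z$ such that*
$$h^m(N)\subset\Delta_{h^m(z)}\quad\text{for all } m\ge0,\qquad \operatorname{diam}h^m(N)\to0 .$$

This comes from the Leau–Fatou Flower Theorem. Arbitrarily small attracting and repelling petals cover a punctured neighborhood of $z$. The attracting petals lie in $B$, while on the repelling petals the backward iterates stay near the cycle and converge to it uniformly.

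## §2. Connected Julia Set or Shift

From now on $f$ is bicritical of degree $n$.

> **Theorem 2.1 (Milnor).** *Either $J$ is connected, or $J$ is totally disconnected and $f|_J$ is topologically conjugate to the one-sided shift on $n$ symbols. In the second case the Fatou set is connected and contains both critical points. It is then the basin either of an attracting fixed point, so that $f$ is hyperbolic, or of a parabolic fixed point of multiplier $1$.*

We begin with some notation. By the Riemann–Hurwitz formula, both critical points have local degree $n$. Hence there are two distinct critical values $v_1,v_2$, each with a single preimage.

Let $\sigma$ be a simple arc from $v_1$ to $v_2$. Its complement is simply connected, so $f^{-1}$ has $n$ univalent branches $g_1,\dots,g_n$ on $\widehat{\mathbb C}\smallsetminus\sigma$, with disjoint images. Let $G_k$ be the set of the $n^k$ compositions of $k$ of these branches. If a set $E$ misses $\sigma$ and satisfies $f^{-1}(E)\subset E$, then all of these compositions are defined on $E$, and we have a disjoint union
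$$f^{-k}(E)=\bigsqcup_{g\in G_k}g(E). \tag{1}$$

**Remark 2.2.** If $v_1$ and $v_2$ lie in one Fatou component, we can choose $\sigma$ there. Then (1), with $E=J$, shows that $J$ is disconnected. Thus the second case of 2.1 occurs exactly when the critical values share a Fatou component. In particular, [M1, Theorem B.5] follows.

The proof of 2.1 uses two results which are established in the appendices.

> **Theorem A.2.** *If the arc $\sigma$ can be chosen within a basin $B$, then $Z=\widehat{\mathbb C}\smallsetminus B$ is totally disconnected.*

> **Theorem B.1 (Shishikura, Milnor).** *A bicritical map has no Herman ring.*

The arc will be supplied by the following observation.

> **Lemma 2.3.** *If $Y$ is compact and connected but $f^{-1}(Y)$ is disconnected, then $v_1$ and $v_2$ lie in the same component of $\widehat{\mathbb C}\smallsetminus Y$.*

**Proof.** By (I), some component $V'$ of $\widehat{\mathbb C}\smallsetminus f^{-1}(Y)$ is not simply connected. It is a finite branched covering of a component $V$ of $\widehat{\mathbb C}\smallsetminus Y$, and $V$ is a topological disk, again by (I). But a connected finite covering of a disk, branched over at most one point, is a disk. Hence $V$ contains both critical values. $\square$

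**Proof of 2.1.** Suppose that $J$ is disconnected. By (I), some Fatou component $U$ is not simply connected. By (III) and B.1, it is a component of some basin $B$. Hence $Z=\widehat{\mathbb C}\smallsetminus B$ is disconnected, by (I).

Choose a trap $T$ for $B$. The compact sets $Y_k=\widehat{\mathbb C}\smallsetminus f^{-k}(T)$ decrease to $Z$, so they cannot all be connected. However, $Y_0$ is connected by (I). Therefore one of them, say $Y$, is connected and has disconnected preimage $f^{-1}(Y)\subset Y$. By 2.3 we can choose the arc $\sigma$ in $\widehat{\mathbb C}\smallsetminus Y\subset B$. It follows from A.2 that $Z$ is totally disconnected.

The sets $g_1(Y),\dots,g_n(Y)$ are disjoint continua in $Y$ which cover $Z$. Give each $z\in Z$ the *itinerary* $(i_0,i_1,\dots)$ defined by $f^k(z)\in g_{i_k}(Y)$. The itinerary depends continuously on $z$, and is shifted when $z$ is replaced by $f(z)$. Since $Z=\bigcap_k f^{-k}(Y)$, the points with any prescribed itinerary form the set
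$$\bigcap_{k\ge0} g_{i_0}\circ\cdots\circ g_{i_k}(Y)\ \subset\ Z. \tag{2}$$
As a decreasing intersection of continua, this set is non-empty and connected. So it is a single point. That point belongs to $J$, since replacing $Y$ by $J$ in (2) gives a non-empty subset of $J$. Thus $Z=J$, and the itinerary map is a homeomorphism $J\to\{1,\dots,n\}^{\mathbb N}$ which conjugates $f$ to the shift.

A totally disconnected compact set does not separate the sphere. Hence the Fatou set $B$ consists of the single invariant component $U$. It contains both critical values, and therefore both critical points. It is not a Siegel disk, since it is not simply connected. Different points of an attracting cycle lie in different Fatou components, and so do different attracting petals. Thus $B$ is the basin of an attracting fixed point, or of a parabolic fixed point with just one attracting petal and hence with multiplier $1$. $\square$

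## Appendix A. Inverse Branches Shrink

> **Lemma A.1.** *Let $V$ be a connected open set which meets $J$. Let $\psi_j:V\to\widehat{\mathbb C}$ be holomorphic maps, all omitting the same three points, such that $f^{k_j}\circ\psi_j$ is the identity, where $k_j\to\infty$. Then $\operatorname{diam}\psi_j(C)\to0$ for every compact $C\subset V$.*

**Proof.** By Montel's theorem it suffices to show that the limit $\psi$ of any convergent subsequence is constant. Choose $z\in V\cap J$, and an open disk $D\subset V$ about $z$ which does not contain all of $J$. Each $\psi_j(z)$ lies in $J$, so $\psi(z)\in J$. If $\psi$ were not constant, then by Rouché's theorem some fixed neighborhood $D'$ of $\psi(z)$ would lie in $\psi_j(D)$ for infinitely many $j$. For these $j$ we would have $f^{k_j}(D')\subset D$, contradicting (II). $\square$

> **Theorem A.2.** *If the arc $\sigma$ can be chosen within a basin $B$, then $Z=\widehat{\mathbb C}\smallsetminus B$ is totally disconnected.*

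**Proof.** We will show that each $z\in Z$ has a neighborhood $N$ in $Z$ with
$$\max_{g\in G_k}\ \operatorname{diam}g(N)\ \to\ 0\qquad\text{as } k\to\infty. \tag{3}$$
This is enough. For then $Z$ is covered by finitely many relatively open sets $N_1,\dots,N_r$ satisfying (3). Let $K\subset Z$ be connected. By (1), for each $k$ it lies in one of the disjoint compact sets $g(Z)$ with $g\in G_k$. The sets $g(N_j)$ form a relatively open cover of $g(Z)$. Any two points of $K$ are therefore linked by a chain of distinct overlapping sets $g(N_j)$, and
$$\operatorname{diam}K\ \le\ \sum_{j=1}^r\operatorname{diam}g(N_j).$$
Letting $k\to\infty$, we see that $K$ is a point.

To prove (3), let $\Omega$ be the complement of the closure of $\bigcup_{k\ge0}f^k(\sigma)$. Then $f^{-1}(\Omega)\subset\Omega$, so all of our compositions are holomorphic on $\Omega$ and omit $\sigma$. In particular, they are equicontinuous on compact subsets of $\Omega$. By (b) we have $Z\smallsetminus\Pi\subset\Omega$.

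**Case 1.** Suppose that $z\notin\Pi$. Then the component $V$ of $\Omega$ which contains $z$ meets $J$. This is clear if $z\in J$. Otherwise the Fatou component of $z$ lies in $Z\smallsetminus\Pi$, and hence in $V$. Its boundary is infinite, so it has a boundary point in $J\smallsetminus\Pi\subset\Omega$, and this point also lies in $V$. By A.1, any closed disk $D_z\subset V$ about $z$ satisfies (3), and we take $N=D_z\cap Z$.

**Case 2.** Suppose that $z\in\Pi$. Each $a\in\Pi$ has exactly one preimage in $\Pi$, and Case 1 provides a disk $D_e$ about each of its other preimages $e$. Choose the disks $\Delta_a$ of (c) so small that they miss $\sigma$, and so that each branch $g_i$ on $\Delta_a$ either equals $h$ or maps $\Delta_a$ into one of these finitely many $D_e$. Take $N$ as in (c).

On $N$, any $g\in G_k$ follows $h$ for some number $m\le k$ of steps and then, unless $m=k$, enters one of the $D_e$. That is, either $g=h^k$ on $N$, or
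$$g=g'\circ g_i\circ h^m\quad\text{on } N,\qquad g_i\big(h^m(N)\big)\subset D_e,\qquad g'\in G_{k-m-1}.$$
Fix $\epsilon>0$. We know that $\operatorname{diam}h^m(N)\to0$, that the $g_i$ are uniformly continuous on $Z$, and that the maps $g'$ are equicontinuous on the disks $D_e$. Hence there is an $m_0$ such that $\operatorname{diam}g(N)<\epsilon$ whenever $m\ge m_0$. If instead $m<m_0\le k$, then $g(N)\subset g'(D_e)$, where $g'$ is a composition of at least $k-m_0$ branches. By Case 1, this set also has diameter less than $\epsilon$ when $k$ is large. This proves (3). $\square$

## Appendix B. Absence of Herman Rings

> **Theorem B.1 (Shishikura, Milnor).** *A bicritical map has no Herman ring.*

**Proof.** Suppose that $H_j$, for $j\in\mathbb Z/p$, is a cycle of Herman rings. Thus $f:H_{j-1}\to H_j$ is a conformal isomorphism, and $f^p|_{H_0}$ is conjugate to a rotation of an annulus. Choose an invariant circle $\Gamma_0\subset H_0$ of this rotation so that the curves $\Gamma_j=f^j(\Gamma_0)$ avoid $v_1$ and $v_2$. Orient these curves compatibly with $f$, and let $\Gamma$ be their union.

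Call the components of $\widehat{\mathbb C}\smallsetminus\Gamma$ *pieces*, and call a piece a *disk* if it has only one boundary curve. Any two pieces are separated by some $\Gamma_j$, and at least one piece is a disk (take an innermost curve). Let $L_j\ne R_j$ be the pieces which adjoin $\Gamma_j$ on the left and on the right.

Since $f$ is injective on $H_{j-1}$, the set $f^{-1}(\Gamma_j)$ meets more than one Fatou component, and so is disconnected. By 2.3, no $\Gamma_j$ separates $v_1$ from $v_2$. Hence both lie in one piece $W$, and we choose the arc $\sigma$ in $W$. The branches $g_i$ are then defined on the closure of every other piece. Let $\phi_j$ be the branch which carries $\Gamma_j$ to $\Gamma_{j-1}$. We claim:

> $(*)$ *If $L_j\ne W$, then $\phi_j(L_j)\subset L_{j-1}$. If in addition $L_j$ is a disk, then so is $L_{j-1}$. The same holds on the right.*

Indeed, $\phi_j(L_j)$ is connected, adjoins $\Gamma_{j-1}$ on the left, and misses $\Gamma$ because $f(\Gamma)=\Gamma$. If $L_j$ is a disk, then $\phi_j(L_j)$ is a Jordan domain bounded by $\Gamma_{j-1}$, and so is all of $L_{j-1}$.

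It follows that *$W$ cannot occur both among the $L_j$ and among the $R_j$.* To see this, we may assume by symmetry that $L_0$ is a disk. By $(*)$, the pieces $L_0,L_{-1},L_{-2},\dots$ are all disks, up to and including the first one, if any, which equals $W$. So if $W$ occurs on the left, it lies to the left of its only boundary curve, and cannot equal any $R_j$.

Reversing all orientations if necessary, we may now assume that no $L_j$ equals $W$. By $(*)$, the composition
$$\phi=\phi_1\circ\cdots\circ\phi_p:\ L_0\to L_0$$
is a branch of $f^{-p}$, and its iterates omit $\Gamma$. The piece $L_0$ contains the part of $H_0$ to the left of $\Gamma_0$. It also contains the boundary points of $H_0$ on that side, so it meets $J$. By A.1, $\operatorname{diam}\phi^k(C)\to0$ for every compact $C\subset L_0$.

But on the left part of $H_0$, the map $\phi$ is the inverse of the rotation $f^p|_{H_0}$, by analytic continuation from $\Gamma_0$. So it maps each invariant circle there onto itself. This is a contradiction. $\square$
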